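# Uniform estimates in the non-relativistic limit of the Klein–Gordon equation with fields that persist in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hassell, Jia, Sussman and Vasy proved that the four standard inverses of the Klein–Gordon operator are bounded, uniformly in the speed of light, when the background fields decay like $|(t,x)|^{-1}$ in spacetime. We prove their estimate, in their norms, for fields that need not decay in time and that decay in space at any power rate. Bound states are allowed, as is a non-trapping spatial metric of size $O(1)$. We also remove their auxiliary hypotheses on the variable order and on the first-order terms. For decaying or asymptotically static fields we prove the endpoint estimate in Agmon–Hörmander spaces.

## 1. Introduction

We study the equation
$$Pu=f,\qquad P\approx P_0=c^{-2}D_t^2-|D_x|^2-c^2,\qquad c\gg1,$$
on $\mathbb R^{1+d}$, $d\ge1$. Hassell, Jia, Sussman and Vasy [HJSV1, Theorem 1.1] found variable-order Sobolev norms in which the retarded, advanced, Feynman and anti-Feynman inverses of $P$ stay bounded as $c\to\infty$. Their coefficients are classical symbols of order $-1$ on spacetime, so the fields die out as $|t|\to\infty$. This excludes a particle in a static field.

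We extend their theorem as follows.

- The fields may persist for all time. They need not have limits as $t\to\pm\infty$, and there is no spectral assumption.
- Any spatial decay rate $\delta>0$ is allowed, with no expansion at infinity and no regularity in $1/c$.
- The spatial metric may differ from the Euclidean one by $O(1)$, rather than $O(c^{-2})$. It must be non-trapping, and this hypothesis cannot be dropped.
- The first-order coefficients may have imaginary parts that survive at $c=\infty$.
- The order need not be constant near the radial sets, and its derivative along the flow need not have a smooth square root.
- For decaying or asymptotically static fields, the estimate holds at the endpoint weight.

### 1.1. Operators and orders

Write $z=(t,x)$, $\zeta=(\tau,\xi)$ and
$$\omega=\tau/c^2,\qquad \Omega=c^{-2}D_t,\qquad E=c^2(\omega^2-1),\qquad \varpi=\langle\xi/c\rangle .$$
All functions may depend on $c$, but constants in estimates may not. We use $\kappa$ for small positive constants.

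Fix $0<\delta\le1$. We treat two cases together: the *transient* case $\varrho=\langle z\rangle$ and the *persistent* case $\varrho=\langle x\rangle$. Define classes of coefficients by
$$\mathcal A:\ |\partial_t^j\partial_x^Ia|\lesssim\langle z\rangle^{-j}\varrho^{-\delta-|I|},\qquad \mathcal A_{\rm sr}:\ |\partial_t^j\partial_x^Ia|\lesssim\langle z\rangle^{-1-\delta-j}\varrho^{-|I|}$$
for all $j,I$. Let $P=\operatorname{Op}(p)$ be the Weyl quantization of
$$p=E-\gamma(\xi)+\alpha\omega^2+\omega\, b\cdot\xi+\beta\omega+B\cdot\xi+W,\qquad \gamma(\xi)=\gamma^{jk}(z)\xi_j\xi_k .$$
The hypotheses are these.

- **(H1)** $\gamma-\mathrm{Id},\alpha,b,\beta,B,W\in\mathcal A$. The coefficients $\gamma,\alpha,b$ are real, and $\operatorname{Im}\beta,\operatorname{Im}B,\operatorname{Im}W\in\mathcal A_{\rm sr}$.
- **(H2)** $\gamma\ge\kappa\,\mathrm{Id}$. For each $R$ there is a $T$, independent of $t$ and $c$, such that unit speed geodesics of $\gamma(t,\cdot)$ starting in $\{|x|\le R\}$ stay outside that ball after time $T$.
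- **(H3)** (Only for Theorem 1.2.) The $t$-derivatives of the coefficients lie in $\mathcal A_{\rm sr}$. This is automatic in the transient case.

For example, $c^{-2}(D_t+V)^2-|D_x-\mathbf A|^2-c^2+W$ satisfies (H1)–(H3) for all real $V,\mathbf A,W\in S^{-\delta}(\mathbb R^d_x)$, such as $V=Z/\langle x\rangle$. Adding $\sin(\log\langle z\rangle)\langle x\rangle^{-\delta}$ to $W$ preserves (H1) and (H2).

The frequency weights are
$$\lambda=(1+E^2+|\xi|^4)^{1/4},\qquad \nu=(\lambda^{-2}+c^{-2})^{-1/2},\qquad \mu=\lambda\nu,\qquad w=\lambda^m\nu^{\ell-m}.$$
Let $\lambda_0,\mu_0$ be the values of $\lambda,\mu$ at $\xi=0$. We denote by $H^{m,s,\ell}$ the Sobolev space with phase space weight $w\langle z\rangle^s$ (see §2). For constant $s$ its norm is equivalent to $\|\langle z\rangle^sw(D)u\|_{L^2}$. It is the space $H^{m,s,\ell;0,0}_{\natural2\mathrm{res}}$ of [HJSV1].

On the two mass shells put $s_\pm(z,\xi)=s(z,\pm c^2\varpi,\xi)$ and $v_\pm=(\varpi,\mp\xi)$. Choose a *type* $(\varsigma_+,\varsigma_-)\in\{+,-\}^2$, and set $\hat v=\varsigma_\pm v_\pm/|v_\pm|$ and $\hat z=z/|z|$. A real function $s(z,\zeta)$ is an *admissible order* of this type if the following hold for both signs.

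- **(O1)** $|\partial_z^I\partial_\tau^j\partial_\xi^Js|\lesssim\langle z\rangle^{-|I|}\mu_0^{-j}\langle\xi\rangle^{-|J|}$.
- **(O2)** $\hat v\cdot\nabla_zs_\pm\le C\langle z\rangle^{-1-\delta}$.
- **(O3)** For $|z|\ge1/\kappa$, we have $s_\pm\le-\frac12-\kappa$ where $|\hat z-\hat v|\le\kappa$, and $s_\pm\ge-\frac12+\kappa$ where $|\hat z+\hat v|\le\kappa$.
- **(O4)** (Persistent case only.) In each *polar cone* $\{|x|\le\kappa|t|,\ \pm t\ge1/\kappa\}$, the order depends only on $\tau$, and is constant on each of the sets $\{\omega\ge\frac12\}$ and $\{\omega\le-\frac12\}$.

For $P_0$, equal signs $\varsigma_\pm$ select the retarded and advanced inverses, and opposite signs select the Feynman and anti-Feynman inverses. Admissible orders of every type exist arbitrarily close to $-\frac12$; see (4.1).

### 1.2. Results

Let $\mathcal X^{m,s,\ell}=\{u\in H^{m,s,\ell}:Pu\in H^{m-1,s+1,\ell-1}\}$.

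**Theorem 1.1.** *Assume* (H1) *and* (H2). *Let $s$ be admissible and $m,\ell\in\mathbb R$. There are $c_0,C$ such that, for $c\ge c_0$, the map $P:\mathcal X^{m,s,\ell}\to H^{m-1,s+1,\ell-1}$ is bijective and*
$$\|u\|_{H^{m,s,\ell}}\le C\|Pu\|_{H^{m-1,s+1,\ell-1}}.\tag{1.1}$$

The transient case with $\delta=1$ contains [HJSV1, Theorem 1.1]; see §2.3. For large $c$, the inverse on Schwartz functions depends only on the type (§5.5).

With $Z_j=\{2^j\le\langle z\rangle<2^{j+1}\}$, the Agmon–Hörmander norms [AH] are
$$\|f\|_{\mathcal B}=\sum_{j\ge0}2^{j/2}\|f\|_{L^2(Z_j)},\qquad \|u\|_{\mathcal B^*}=\sup_{j\ge0}2^{-j/2}\|u\|_{L^2(Z_j)}.$$

**Theorem 1.2.** *Assume* (H1)–(H3). *For each type and all $m,\ell\in\mathbb R$, there are $c_0,C$ such that*
$$\|w(D)P^{-1}f\|_{\mathcal B^*}\le C\|(w/\lambda)(D)f\|_{\mathcal B},\qquad f\in\mathcal S,\ c\ge c_0 .$$

**Remark 1.3.** The weight in Theorem 1.2 is the decay rate of free waves, so it cannot be improved. Appendix A shows that a single trapped geodesic destroys (1.1) for symmetric $P$. We do not decide whether (H3) is needed in Theorem 1.2. Singular potentials and time-periodic fields are not covered.

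**Remark 1.4.** The use of orders that are monotone between radial sets follows Vasy [Va] and, for the Schrödinger equation, Gell-Redman–Gomes–Hassell [GGH]. The norms and the division into two sheets come from [HJSV1]. That paper suggests that a sharp Gårding inequality should remove its conditions on the order, and that local smoothing should remove its condition on $\operatorname{Im}B$. We use both suggestions. The sequel [HJSV2] reaches fields that persist in time, but on bounded time intervals.

For fixed $c$, Gérard–Wrochna [GW] construct the Feynman inverse for decaying fields. Baskin–Doll–Gell-Redman [BDG1, BDG2] treat asymptotically static potentials, under spectral hypotheses, with a many-body calculus. They also require orders to be constant near the poles. Our theorems concern large $c$ and do not replace theirs.

Lemma 4.2 and its exponentiation are due to Doi [Do]. Encoding endpoint norms by slowly varying weights is a device from local smoothing theory; see [MMT].

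### 1.3. Outline

A static potential does not commute, even asymptotically, with functions of $D_x$. It does commute with functions of $t$ and $D_t$. We therefore put the frequency weights on $D_t$, and use a commutant that near the time axis is a function of $t$ plus a small Morawetz term. The commutant acts at fixed time, so Gronwall's argument removes the remaining errors. No normal operator is needed.

Section 2 sets up the calculi, §3 treats the operator, §4 constructs the escape functions, and §5 proves the estimates.

## 2. The pseudodifferential calculi

### 2.1. Standard facts

Let $g$ be a slowly varying, temperate metric with Planck function $h\lesssim1$, and let $\mathfrak n,\mathfrak n_i$ be admissible weights. We use the following facts [Hö, §§18.4–18.6], [BC], [Le, Chapter 2].

- **(C1)** If $a_i\in S(\mathfrak n_i,g)$, then $a_1\#a_2\in S(\mathfrak n_1\mathfrak n_2,g)$. It equals the first $N$ terms of the expansion $a_1a_2+\frac1{2i}\{a_1,a_2\}+\cdots$ modulo $S(\mathfrak n_1\mathfrak n_2h^N,g)$.
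- **(C2)** For a confined partition of unity $\varphi_X$, the norm
$$\|u\|_{\mathfrak n}^2=\int\mathfrak n(X)^2\|\operatorname{Op}(\varphi_X)u\|_{L^2}^2\,|g_X|^{1/2}dX$$
defines a Hilbert space $H(\mathfrak n)$, with $\mathcal S$ dense, dual $H(1/\mathfrak n)$, and $H(1)=L^2$. Operators with symbols in $S(\mathfrak n_1,g)$ map $H(\mathfrak n)$ to $H(\mathfrak n/\mathfrak n_1)$.
- **(C3)** If $0\le a\in S(\mathfrak n^2,g)$, then $\langle\operatorname{Op}(a)u,u\rangle\ge-C\|u\|^2_{\mathfrak nh^{1/2}}$. If $a\gtrsim\mathfrak n^2$, one may add $\kappa\|u\|_{\mathfrak n}^2$ to the right side.

Constants depend only on finitely many seminorms and on the structure constants of the metric and weights; see also [De]. For our metrics, left and Weyl quantization give the same classes.

### 2.2. Metrics and weights

Set $\epsilon=\delta/100$. A *profile* is a function $\phi$ on $[1,\infty)$ with
$$r^{-\epsilon}\lesssim\phi(r)\le1,\qquad |(r\partial_r)^j\phi|\lesssim\phi .\tag{2.1}$$
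Put $\Phi(r)=\int_1^r\phi(r')\,dr'/r'$. Both are evaluated at $\langle z\rangle$ unless an argument is shown. Theorem 1.1 uses only $\phi=1$, $\Phi=\log r$. Our estimates depend on $\phi$ only through the constants in (2.1).

Differentiation gives $|\omega|\le\lambda/\nu$ and, for the metric $d\tau^2/\mu^2+d\xi^2/\lambda^2$, the memberships $\omega\in S(\lambda/\nu)$, $E\in S(\lambda^2)$ and $\lambda\in S(\lambda)$. In particular $\lambda$ is uniformly Lipschitz. We use two spacetime metrics,
$$G=\langle z\rangle^{2\epsilon}\Big(\frac{dt^2}{\langle z\rangle^2}+d\tau^2\Big)+\varrho^{2\epsilon}\Big(\frac{dx^2}{\varrho^2}+d\xi^2\Big),$$
$$G_{\rm iso}=\varrho^{2\epsilon}\Big(\frac{dt^2}{\langle z\rangle^2}+\frac{dx^2}{\varrho^2}+\frac{d\tau^2}{\mu^2}+\frac{d\xi^2}{\lambda^2}\Big)\lesssim G,$$
and two spatial metrics, with $t$ as a parameter,
$$g_z=\langle z\rangle^{2\epsilon}\Big(\frac{dx^2}{\langle z\rangle^2}+\frac{d\xi^2}{\langle\xi\rangle^2}\Big),\qquad g_\varrho=\varrho^{2\epsilon}\Big(\frac{dx^2}{\varrho^2}+\frac{d\xi^2}{\langle\xi\rangle^2}\Big).$$
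The last three have Planck functions
$$h_{\rm iso}\sim\varrho^{-1+2\epsilon}/\lambda,\qquad h_z=\langle z\rangle^{-1+2\epsilon}/\langle\xi\rangle,\qquad h_\varrho=\varrho^{-1+2\epsilon}/\langle\xi\rangle .$$
All four are uniformly slowly varying. They are uniformly temperate because their symplectic duals dominate $\langle z\rangle^{-2\epsilon}|dz|^2+|d\zeta|^2$ in the variables present, and also $\varrho^{-2\epsilon}|dx|^2$ when $\varrho$ occurs. Any Lipschitz function of $\zeta$ bounded below by a positive constant is a $G$-admissible weight. Spacetime norms $\|\cdot\|_{\mathfrak n}$ refer to $G$.

**Lemma 2.1.** *Let $\sigma$ be bounded, with $|\nabla_z\sigma|\lesssim\langle z\rangle^{-1}$ and $|\nabla_\zeta\sigma|\lesssim1$. In the persistent case assume $\nabla_\xi\sigma=0$ in the polar cones. Then $e^{\sigma\Phi}$ is $G$-admissible.*

*Proof.* It suffices to control $|\sigma(X)-\sigma(X')|\log\langle z\rangle$. Outside smaller polar cones $\varrho\sim\langle z\rangle$, so this quantity is bounded on small $G$-balls. Let $G^*$ be the dual metric. If $G_X^*(X-X')\le\langle z\rangle^{1/2}$, then $|\sigma(X)-\sigma(X')|\lesssim\langle z\rangle^{-1/2}$ for the same reason. Otherwise $\log\langle z\rangle\le2\log G_X^*(X-X')$. ∎

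Call $\mathfrak n=e^{\sigma\Phi}\phi^{n_1}\langle z\rangle^{n_2}\langle\xi\rangle^{n_3}$ a *spatial weight* if $|\partial_z^I\partial_\xi^J\sigma(z,\xi)|\lesssim\langle z\rangle^{-|I|}\langle\xi\rangle^{-|J|}$ and, in the persistent case, $\sigma$ is constant on each polar cone. The same proof shows that $\mathfrak n$ is admissible for $g_z$ and $g_\varrho$. It belongs to $S(\mathfrak n)$ for $g_z$, $g_\varrho$ and $G$.

**Lemma 2.2.** *For a spatial weight $\mathfrak n$ and large $N$, the $g_z$-norm and the $g_\varrho$-norm are both equivalent to*
$$|u|_{\mathfrak n}:=\|\operatorname{Op}(\mathfrak n)u\|_{L^2_x}+\|\langle D_x\rangle^{-N}\langle z\rangle^{-N}u\|_{L_x^2}.$$
*Moreover $\|u\|^2_{\mathfrak n}\sim\int|u(t)|_{\mathfrak n}^2\,dt$.*

*Proof.* The usual recursion gives a finite sum $a$ of products of derivatives of $\mathfrak n$ and $1/\mathfrak n$ such that $1-a\#\mathfrak n\in S(h_z^{N'},g_z)$, with $N'$ as large as we wish. By its form, $a\in S(1/\mathfrak n)$ for all three metrics. Now apply (C2), in each calculus, to $u=\operatorname{Op}(a)\operatorname{Op}(\mathfrak n)u+\operatorname{Op}(1-a\#\mathfrak n)u$. The reverse bounds are immediate from (C2). ∎

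We write $(\cdot,\cdot)$ for the inner product at fixed time and $\langle\cdot,\cdot\rangle$ for the spacetime one.

### 2.3. Comparison with [HJSV1]

The boundary defining functions of [HJSV1] satisfy $\rho_{\natural\rm f}\sim1/\nu$, $\rho_{\rm df}\sim\nu/\lambda$ and $\rho_{\rm bf}=1/\langle z\rangle$. Thus their symbols of order $(m,s,\ell;0,0)$ lie in $S(w\langle z\rangle^s,G)$.

On each sheet their norm is $\|\Lambda u\|_{L^2}+\|Ru\|_{L^2}$, where $\Lambda$ is elliptic, $R$ is residual, and $1=\tilde\Lambda\Lambda+R$. Applying (C2) to $u=(1+R)\tilde\Lambda\Lambda u+R(Ru)$ shows that it is equivalent to ours.

Their operators satisfy (H1) with $\varrho=\langle z\rangle$ and $\delta=1$. They satisfy (H2) for large $c$, since $\gamma=\mathrm{Id}+O(c^{-2})$. Their orders are smooth on the compactified phase space, which gives (O1). Their flow is the free flow at spacetime infinity, so their monotonicity and threshold conditions give (O2) and (O3).

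## 3. The operator

### 3.1. Two expressions for $P$

First,
$$P-P_0=\sum_{|I|\le2}a_I(z)(\Omega,D_x)^I,\qquad a_I\in\mathcal A,\tag{3.1}$$
and $\partial_ta_I\in\mathcal A_{\rm sr}$ under (H3). Second, with $Y=\Omega-1$,
$$P=c^{-2}D_t^2-c^2+K+Y\alpha Y+\tfrac12(YF+FY).\tag{3.2}$$
Here $F=\operatorname{Op}(2\alpha+b\cdot\xi+\beta)$ and $K=\operatorname{Op}(k)$ act at fixed time, and
$$k=-\gamma(\xi)+(b+B)\cdot\xi+\alpha+\beta+W-\tfrac14c^{-4}\partial_t^2\alpha .$$
Note that $\operatorname{Im}k$ is of first order, with coefficients in $\mathcal A_{\rm sr}$.

The hypotheses are invariant under taking adjoints, under complex conjugation, and under $t\mapsto-t$. The last two operations reduce any sheet and direction to the sheet $\omega>0$ with $\varsigma_+=+$.

On the mass shells, $|\partial_\xi^J(c^2\varpi)|\lesssim\mu_0\langle\xi\rangle^{-|J|}$ for $|J|\ge1$. Hence (O1) and (O4) make $e^{(s_\pm+1/2)\Phi}$ a spatial weight.

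### 3.2. The elliptic region

Let $\mathcal U=\{|p|\le\kappa_*\lambda^2\varrho^{-\epsilon}\}$, with $\kappa_*$ small.

**Lemma 3.1.** *For large $c$, on $\mathcal U$ we have $\lambda\sim\lambda_0\sim\langle\xi\rangle$ and $|\omega|\ge0.9$. On $\mathcal U\cap\{\pm\omega>0\}$ we have $|s-s_\pm|\Phi\lesssim1$.*

*Proof.* We have $|p-E+\gamma(\xi)|\lesssim\lambda^2/\nu\le\lambda+\lambda^2/c$. So on $\mathcal U$, $|E-\gamma(\xi)|\le\frac12\gamma(\xi)+C$. This gives $E\ge-C$ and $\langle E\rangle\sim\langle\xi\rangle^2$, hence the first claims.

Also $|E-|\xi|^2|\lesssim\lambda^2\varrho^{-\epsilon}$ on $\mathcal U$, so
$$|\tau\mp c^2\varpi|=\frac{|E-|\xi|^2|}{|\omega|+\varpi}\lesssim\mu\varrho^{-\epsilon}.$$
Between $\tau$ and $\pm c^2\varpi$ we have $\mu_0\sim\mu$, so (O1) gives $|s-s_\pm|\lesssim\varrho^{-\epsilon}$. This suffices where $\varrho\sim\langle z\rangle$. In the polar cones $s=s_\pm$ by (O4). ∎

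**Lemma 3.2.** *For each $N$ there is $\mathcal E\in\operatorname{Op}S(\varrho^\epsilon\lambda^{-2},G)$ such that $\theta_L=1-\mathcal EP$ and $\theta_R=1-P\mathcal E$ map $H(\mathfrak n_2)$ to $H(\mathfrak n_1)$, uniformly, whenever*
$$\mathfrak n_1\lesssim\mathfrak n_2\ \text{ on }\mathcal U,\qquad \mathfrak n_1\lesssim(\varrho\lambda)^N\mathfrak n_2\ \text{ everywhere}.$$

*Proof.* Let $\chi$ be a cutoff function of $|p|^2\varrho^{2\epsilon}/\lambda^4$, equal to $1$ near $0$ and supported in $\mathcal U$. Then $\chi\in S(1,G_{\rm iso})$ and $(1-\chi)/p\in S(\varrho^\epsilon\lambda^{-2},G_{\rm iso})$. Let $\mathcal E_0$ quantize the latter, and set $\mathcal E=\mathcal E_0\sum_{j<N'}(1-P\mathcal E_0)^j$. Then
$$\theta_R=(1-P\mathcal E_0)^{N'},\qquad \theta_L=(1-\mathcal E_0P)^{N'}.$$
Each factor has symbol $\chi$ modulo $S(\varrho^\epsilon h_{\rm iso},G_{\rm iso})$. For large $N'$, (C1) writes the symbols of $\theta_L,\theta_R$ as an element of $S(1)$ supported in $\mathcal U$ plus an element of $S((\varrho\lambda)^{-N})$. Both lie in $S(\mathfrak n_2/\mathfrak n_1,G)$. ∎

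## 4. Classical dynamics

Let $\mathbf t=(1,0)$ be the time direction. Let $\psi$ be smooth and nondecreasing, with $\psi'(0)>0$, $\psi=-1$ on $(-\infty,-1]$ and $\psi=1$ on $[1,\infty)$. An admissible order is obtained by gluing
$$s_\pm=-\tfrac12-\varsigma_\pm\kappa\,\psi\big(2(\mathbf t+v_\pm/|v_\pm|)\cdot z/\langle z\rangle\big)\tag{4.1}$$
with a partition of unity in $\omega$ that varies only on $|\omega|\le\frac12$. Indeed, $(\mathbf t+v_\pm/|v_\pm|)$ has inner product at least $1$ with both $\mathbf t$ and $v_\pm/|v_\pm|$, which gives (O2)–(O4).

From here to the end of §5.3 we work on the sheet $\omega>0$ with $\varsigma_+=+$. Write $\sigma=s_++\frac12$, $v=(\varpi,-\xi)$ and $\hat v=(\hat v_0,\hat v')$. Then $|v|\sim\langle\xi\rangle$, and $\hat v$ lies in the closed upper hemisphere $S^d_+$.

In the persistent case, fix $\eta\le\frac14$ such that $\sigma$ is constant on each cone $\{|x|\le5\eta|t|,\ \pm t\ge1/\eta\}$. Let $\chi_{\rm off}(z)\in[0,1]$ be smooth and, for $|z|\ge1$, homogeneous of degree zero, equal to $0$ for $|x|\le2\eta|t|$ and to $1$ for $|x|\ge3\eta|t|$. In the transient case put $\chi_{\rm off}=1$.

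**Lemma 4.1.** *There are a smooth $r(z)>0$ on $z\ne0$, homogeneous of degree one, and $q(\hat z,\hat v)\in C^\infty(S^d\times S^d_+)$, such that $\hat v\cdot\nabla_zq\ge0$ and*
$$-2\sigma\,\hat v\cdot\nabla r+r\,\hat v\cdot\nabla_zq\ge\kappa(\hat v_0+\chi_{\rm off})\qquad\text{for large }|z|.\tag{4.2}$$
*In the persistent case, $r=|t|$ and $q$ is constant on each of two cones around $\pm\mathbf t$.*

*Proof.* In the transient case take $r=|z|$ and $q=M\hat z\cdot\hat v$. The left side of (4.2) is $-2\sigma\,\hat z\cdot\hat v+M(1-(\hat z\cdot\hat v)^2)$. By (O3) it is bounded below by a positive constant for large $M$.

In the persistent case, let $\Gamma$ be the compact set of pairs $(\hat z,\hat v)$ with $\hat z$ on the short arc from $\mathbf t$ to $\hat v$. Let $-\Gamma$ be its image under $\hat z\mapsto-\hat z$.

*The sign of $\sigma$.* By (O3) at $\xi=0$, we have $\sigma\le-\kappa$ in the future polar cone. Let $z=n\mathbf t+n'\hat v$, with $n,n'\ge0$ and $|z|$ large. If $n\le\kappa|z|/2$, then (O3) gives $\sigma(z)\le-\kappa$. Otherwise, integrating (O2) from $n\mathbf t$ to $z$ gives $\sigma(z)\le-\kappa+Cn^{-\delta}$. Since $|\nabla_z\sigma|\lesssim\langle z\rangle^{-1}$, it follows that $\sigma\le-\kappa/2$ on a fixed neighborhood of $\Gamma$ for large $|z|$. Likewise $\sigma\ge\kappa/2$ near $-\Gamma$.

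*The function $r$.* Set $r^2=t^2+\chi(|x|/|t|)|x|^2$. Here $\chi=0$ on $[0,\eta]$, $\chi>0$ on $(\eta,\infty)$, $\chi=1$ on $[2\eta,\infty)$, and $0\le\chi'\le2/\eta$. Then $\partial_tr>0$ for $t>0$, and $\partial_{|x|}r\ge0$, strictly when $|x|>\eta|t|$. We have
$$\hat v\cdot\nabla r=\hat v_0\,\partial_tr+\frac{\hat v'\cdot x}{|x|}\,\partial_{|x|}r .$$
On $\Gamma$, the vector $x$ is a nonnegative multiple of $\hat v'$. So this expression is positive at points of $\Gamma$ with $|x|>\eta t$. Near the other points of $\Gamma$, we have $\chi_{\rm off}=0$ and $\partial_tr\ge\kappa$, and the second term is nonnegative. By compactness, $\hat v\cdot\nabla r\gtrsim\hat v_0+\chi_{\rm off}$ near $\Gamma$.

As $\nabla r$ is odd, the first term of (4.2) alone gives the required bound on an open neighborhood $U$ of $\Gamma\cup(-\Gamma)$.

*The function $q$.* Let $(\hat z_*,\hat v_*)\notin U$. The line $\mathbb R\hat z_*$ meets the cone generated by $\mathbf t$ and $\hat v_*$ only at $0$. Hence there is $e\perp\hat z_*$ with $e\cdot\mathbf t>0$ and $e\cdot\hat v_*>0$. These two inequalities are convex in $e$, and $\mathbf t+\hat v$ satisfies them for each $\hat v$. So $e$ extends to a smooth $e(\hat v)$ on $S_+^d$ with $e\cdot\mathbf t>0$ and $e\cdot\hat v>0$.

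For $0<\eta'<\min(e\cdot\mathbf t,\,e\cdot\hat v)$, put $q_*=\psi(e\cdot\hat z/\eta')$. It is constant near each pole, and
$$|z|\,\hat v\cdot\nabla_zq_*=\eta'^{-1}\psi'(e\cdot\hat z/\eta')\big(e\cdot\hat v-(e\cdot\hat z)(\hat z\cdot\hat v)\big)\ge0,$$
strictly at $(\hat z_*,\hat v_*)$. Finitely many such functions suffice for the compact complement of $U$. Take $q$ to be a large multiple of their sum. ∎

**Lemma 4.2** (Doi). *There is a real $y(z,\xi)$ with*
$$|\partial_t^j\partial_x^I\partial_\xi^Jy|\lesssim\langle z\rangle^{-j}\langle x\rangle^{1-|I|}\langle\xi\rangle^{-|J|},\qquad \{\gamma,y\}\ge\kappa\langle\xi\rangle-C,$$
*where $\{\gamma,y\}=\partial_\xi\gamma\cdot\partial_xy-\partial_x\gamma\cdot\partial_\xi y$.*

*Proof.* Freeze $t$. By (H1), $\{\gamma,x\cdot\xi\}\ge\gamma-\chi_0(x)\gamma$ for a fixed nonnegative $\chi_0\in C_c^\infty$. Set
$$Q_0=-\int_0^\infty(\chi_0\gamma)\circ\exp(t'H_\gamma)\,dt' .$$
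Then $Q_0$ is homogeneous of degree one and $\{\gamma,Q_0\}=\chi_0\gamma$. By (H2), $|Q_0|\lesssim|\xi|$ uniformly in $x$.

Let $Q=x\cdot\xi+\chi(x/R)Q_0$, with $\chi\in C_c^\infty$ equal to $1$ near $0$. For a large fixed $R$, we get $\{\gamma,Q\}\ge\gamma/2$. On the support of the cutoff, (H2) bounds the length of geodesic involved in $Q_0$. So $Q_0$ inherits the derivative bounds of $\gamma$ there, including those in $t$. Take $y=Q/\sqrt{\gamma(\xi)}$, cut off near $\xi=0$. ∎

## 5. Uniform estimates

Define the spatial weights
$$\mathfrak a=e^{2\sigma\Phi},\qquad \mathfrak m^2=\mathfrak a\,\phi\,\langle\xi\rangle/\langle z\rangle,\qquad \mathfrak m'=\mathfrak a/\mathfrak m .$$
The next three subsections prove the estimate on one sheet.

**Proposition 5.1.** *For large $c$, and $u\in\mathcal S$ with Fourier transform supported in $\{\omega\ge\frac12\}$,*
$$\|u\|_{\mathfrak m}\lesssim\|Pu\|_{\mathfrak m'}+\|u\|_{\mathfrak m\langle z\rangle^{-\delta/4}} .$$
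*If $\phi=1$, the last term can be omitted.*

### 5.1. Reduction to a commutator at fixed time

Let $\mathfrak k=\mathfrak m^2\varrho^{\delta/2}/\langle\xi\rangle$. A *commutant* is an operator $A=\operatorname{Op}(a)$, with $a(z,\xi)$ real, smooth and tempered in $t$, such that for the metric $g_\varrho$
$$a\in S(\mathfrak a),\quad \partial_ta\in S(\mathfrak k),\quad a=a^\flat(z)+a^\sharp,\quad \nabla_xa^\flat\in S(\mathfrak k),\quad a^\sharp\in S(\varrho\,\mathfrak k).$$
Write $\varpi$ also for $\varpi(D_x)$, and $\dot A=\operatorname{Op}(\partial_ta)$. Define
$$\mathcal C(A)=-(\varpi\dot A+\dot A\varpi)+i(AK-K^*A),$$
$$\mathsf c(a)=-2\varpi\,\partial_ta-\{\operatorname{Re}k,a\}-2a\operatorname{Im}k .$$
Thus $\mathsf c(a)$ is the leading symbol of $\mathcal C(A)$.

**Lemma 5.2.** *Let $u$ be as in Proposition 5.1, and put $\mathcal D=\|u\|_{\mathfrak m}+\|Pu\|_{\mathfrak m'}$. For every commutant $A$,*
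$$-2\operatorname{Im}\langle Pu,Au\rangle=\langle\mathcal C(A)u,u\rangle+O(c^{-1}\mathcal D^2).$$

*Proof.* We first show that
$$\|\varrho^\delta(\Omega-\varpi)u\|_{\mathfrak m/\langle\xi\rangle}+\|Yu\|_{\mathfrak m/\langle\xi\rangle}\lesssim c^{-1}\mathcal D.\tag{5.1}$$
Let $T$ be the multiplier $\chi(\omega)/(\omega+\varpi)$, with $\chi=1$ on $[\frac12,\infty)$ and supported in $(0,\infty)$. Since $P_0=c^2(\Omega^2-\varpi^2)$,
$$(\Omega-\varpi)u=c^{-2}TPu-c^{-2}T(P-P_0)u .$$
We have
$$c^{-2}\,\frac{(\langle\xi\rangle+\langle\omega\rangle)^2}{\langle\omega\rangle+\varpi}\lesssim c^{-1}\langle\xi\rangle+c^{-2}\langle\omega\rangle .$$
So, by (3.1) and (C2), the first norm in (5.1) is at most $Cc^{-1}\mathcal D+Cc^{-2}\|\Omega u\|_{\mathfrak m/\langle\xi\rangle}$. Writing $\Omega=(\Omega-\varpi)+\varpi$ lets us absorb the last term. The bound on $Yu$ follows because $\varpi-1\in c^{-1}S(\langle\xi\rangle)$.

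Now $-2\operatorname{Im}\langle Pu,Au\rangle=\langle i(AP-P^*A)u,u\rangle$. Use (3.2). The first three terms give $\mathcal C(A)$ with $\Omega$ in place of $\varpi$. By (5.1) and $\partial_ta\in S(\mathfrak k)$, changing $\Omega$ to $\varpi$ costs $O(c^{-1}\mathcal D^2)$.

Since $[A,Y]=ic^{-2}\dot A$, the last two terms of (3.2) contribute to $AP-P^*A$ the operators
$$Y[A,\alpha]Y+ic^{-2}(\dot A\alpha Y+Y\alpha\dot A),$$
$$\tfrac12(YF_A+F_AY)+\tfrac i2c^{-2}(\dot AF+F^*\dot A),\qquad F_A=AF-F^*A .$$
We claim the following symbol memberships:
$$[A,\alpha]:\ S(\mathfrak m^2/\langle\xi\rangle^2),\qquad F_A,\ \dot A\alpha:\ S(\mathfrak m^2/\langle\xi\rangle),\qquad \dot AF:\ S(\mathfrak m^2).$$
For $a^\sharp$ the commutators gain $h_\varrho$, and the coefficients supply $\varrho^{-\delta}$. For $a^\flat$ the only commutator is a multiple of $b\cdot\nabla_xa^\flat$. The term with $\operatorname{Im}\beta$ is short range. The claims on $\dot A$ follow from $\partial_ta\in S(\mathfrak k)$.

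Every displayed term contains a factor $Y$ or $c^{-2}$. So (5.1) bounds each pairing by $Cc^{-1}\mathcal D^2$. ∎

### 5.2. The commutant at infinity

Put
$$\mathfrak b=\mathfrak m^2\Big(\frac{\varpi}{\langle\xi\rangle}+\chi_{\rm off}\Big),\qquad \mathfrak d=\mathfrak m^2\langle z\rangle^{-\delta/2},\qquad \mathfrak e=(\langle z\rangle\langle\xi\rangle)^{-\delta/4}.$$
Write $X\succeq X'$ if $((X-X')u,u)\ge-C|u|^2_{\mathfrak m\mathfrak e}$, uniformly in $t$ and $c$. By (C3),
$$\operatorname{Op}(a)\succeq0\quad\text{if }a\ge0\text{ and }a\in S(\mathfrak m^2\langle z\rangle^{2\epsilon},g_z)\text{ or }a\in S(\mathfrak d,g_\varrho).\tag{5.2}$$

**Lemma 5.3.** *There is a commutant $A_0=\operatorname{Op}(a_0)$, with $a_0\sim\mathfrak a$, such that*
$$\mathsf c(a_0)\ge\kappa_0\mathfrak m^2-C_0\mathfrak d,\qquad \mathcal C(A_0)\succeq\operatorname{Op}(\kappa_0\mathfrak m^2-C_0\mathfrak d),\tag{5.3}$$
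$$(A_0u,u)\ge\kappa_0|u|^2_{\mathfrak a^{1/2}}-C_0|u|^2_{\mathfrak a^{1/2}\mathfrak e}.\tag{5.4}$$

*Proof.* *The main term.* Let $a_\infty=\exp(2\sigma\Phi(r)-q)$ for large $|z|$, extended as a positive symbol. By (O2), (4.2) and $\phi\le1$, for large $|z|$,
$$-r\,\hat v\cdot\nabla_z\log a_\infty\ge\kappa\,\phi(r)(\hat v_0+\chi_{\rm off})-Cr^{-\delta}\log r .$$
Hence
$$-2v\cdot\nabla_za_\infty\ge\kappa\mathfrak b-C\mathfrak d .$$
The left side lies in $S(\mathfrak m^2\langle z\rangle^{2\epsilon},g_z)$. It equals $\mathsf c(a_\infty)$ when $k=-|\xi|^2$. For that $k$, it is also the symbol of $\mathcal C(A_\infty)$ modulo $S(\mathfrak m^2\langle z\rangle^{2\epsilon}h_z,g_z)$.

In the persistent case, $a_\infty$ is a function of $t$ in small polar cones. Let $a^\flat$ be $a_\infty$ cut off to those cones. In the transient case let $a^\flat=0$. Then $a^\sharp=a_\infty-a^\flat$ and $\nabla_xa^\flat$ are supported where $\varrho\sim\langle z\rangle$. In the cones, $\partial_ta_\infty=O(\mathfrak a\phi/|t|)$. It follows that $A_\infty$ is a commutant.

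The contribution of $k+|\xi|^2$ to $\mathsf c(a_\infty)$, and to the symbol of $\mathcal C(A_\infty)$, lies in $S(\mathfrak d,g_\varrho)$. To see this, take the terms in turn.

- For $a^\sharp$, use $a^\sharp\in S(\mathfrak a\varrho^2/\langle z\rangle^2)$. Its commutator with $\operatorname{Re}k+|\xi|^2$ lies in $S(\mathfrak a\langle\xi\rangle\langle z\rangle^{-1-\delta+2\epsilon})$.
- For $a^\flat$, the commutator is exactly a Poisson bracket, supported with $\nabla_xa^\flat$.
- The term with $\operatorname{Im}k$ lies in $S(\mathfrak a\langle\xi\rangle\langle z\rangle^{-1-\delta})$.

By (5.2),
$$\mathsf c(a_\infty)\ge\kappa\mathfrak b-C\mathfrak d,\qquad \mathcal C(A_\infty)\succeq\operatorname{Op}(\kappa\mathfrak b-C\mathfrak d).\tag{5.5}$$
In the transient case $\mathfrak b\ge\mathfrak m^2$, and we take $a_0=a_\infty$.

*The Morawetz term.* In the persistent case, let $\chi_1(z)$ be the product of two cutoffs. The first is to $|t|\ge1/\eta$ and equals $1$ for large $|t|$. The second is to $|x|\le5\eta|t|$ and equals $1$ for $|x|\le4\eta|t|$. Let $\mathsf f(t)$ be the value of $\mathfrak m^2/\langle\xi\rangle$ at $x=0$. On the support of $\chi_1$ we have $\mathsf f\sim\mathfrak m^2/\langle\xi\rangle$. Set
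$$a_M=\chi_1\,\mathsf f\,y\in S(\varrho\,\mathfrak m^2/\langle\xi\rangle,g_\varrho).$$
This defines a commutant. Since $\nabla_x\chi_1$ is supported where $\chi_{\rm off}=1$, Lemma 4.2 gives
$$\mathsf c(a_M)=\chi_1\mathsf f\,\{\gamma,y\}+O(\mathfrak b+\mathfrak d)\ge\kappa\mathfrak m^2-C\mathfrak b-C\mathfrak d .$$
Here $\mathsf c(a_M)\in S(\mathfrak m^2,g_\varrho)$. By (C1), it differs from the symbol of $\mathcal C(A_M)$ by an element of $S(\mathfrak m^2/\langle\xi\rangle,g_\varrho)$.

Apply (C3) for $g_\varrho$. The resulting error is at most $C|u|^2_{\mathfrak m\langle\xi\rangle^{-1/2}}$. Because $\mathfrak b\ge\mathfrak m^2/\langle\xi\rangle$, (C3) for $g_z$ shows that a multiple of $\operatorname{Op}(\mathfrak b)$ dominates this error in the sense of $\succeq$. Thus, with a larger $C$,
$$\mathcal C(A_M)\succeq\operatorname{Op}(\kappa\mathfrak m^2-C\mathfrak b-C\mathfrak d).$$
Take $a_0=a_\infty+\epsilon_1a_M$ with $\epsilon_1$ small. Together with (5.5) this gives (5.3).

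Finally, (5.4) holds for $A_\infty$ by (C3) for $g_z$. It persists for small $\epsilon_1$, because $a_M\in S(\mathfrak a,g_\varrho)$. ∎

### 5.3. Removing the remainder

**Lemma 5.4.** *Let $\phi=1$. For large $c$ there is a commutant $A$, with bounds independent of $c$, such that $(\mathcal C(A)u,u)\ge\kappa|u|_{\mathfrak m}^2$ for all $t$.*

*Proof.* We use the cutoffs $\chi_R=\chi(\log\langle z\rangle/\log R)$, where $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Their gradients are $O(1/\log R)$ in the class of spacetime symbols of order $-1$. All modifications below change the symbol by terms of order zero in $\xi$ that decay in $z$ to arbitrarily high order. They therefore produce commutants.

*Step 1: high frequencies.* Choose $R_0$ so that $C_0\mathfrak d\le\frac14\kappa_0\mathfrak m^2$ for $|z|\ge R_0$. Put
$$q_1=M\chi_R(2+\arctan y)\ge0,\qquad a_1=e^{q_1}a_0 .$$
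Then
$$\mathsf c(a_1)-\mathsf c(a_0)=(e^{q_1}-1)\,\mathsf c(a_0)+a_1\big(-2\varpi\,\partial_tq_1-\{\operatorname{Re}k,q_1\}\big).$$
By Lemma 4.2, the last bracket is at least
$$\kappa M\chi_R\frac{\langle\xi\rangle}{\langle x\rangle^2}-\frac{CM\langle\xi\rangle}{\langle z\rangle\log R}-C_{M,R}\,\varpi\,\mathbf 1_{\operatorname{supp}\chi_R}.$$
Choose $M$ so that $\kappa Ma_0\langle\xi\rangle\langle x\rangle^{-2}\ge C_0\mathfrak d$ for $|z|\le R_0$. Then choose $R>\langle R_0\rangle$ so that $a_1$ times the second term is at most $\frac14\kappa_0\mathfrak m^2$ in size.

Use $\mathsf c(a_0)\ge-C_0\mathfrak d$ for $|z|\le R_0$, and $\mathsf c(a_0)\ge0$ elsewhere. Since $\varpi\le1+|\xi|/c$, for large $c$ we get
$$\mathsf c(a_1)-\mathsf c(a_0)\ge C_0\mathfrak d-\tfrac34\kappa_0\mathfrak m^2-\chi_2(z)$$
for some $\chi_2\in C_c^\infty$. As $a_1-a_0$ is compactly supported in $z$, (C1), (5.2) and (5.3) give
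$$\mathcal C(A_1)\succeq\tfrac14\kappa_0\operatorname{Op}(\mathfrak m^2).$$

*Step 2: positivity.* Since $a_1\ge a_0$, (C3) shows that $A_1$ satisfies (5.4) with another constant $C_0$. The weight $\mathfrak e$ is small outside a compact subset of phase space. So, by the formula in (C2), for large $N$ and $C$ the operator
$$A_2=A_1+C\langle z\rangle^{-N}\langle D_x\rangle^{-2N}\langle z\rangle^{-N}$$
satisfies $(A_2u,u)\ge\kappa|u|^2_{\mathfrak a^{1/2}}$. The added term changes $\mathcal C(A_1)$ only by an error allowed in $\succeq$. Using (C3) and the same interpolation,
$$(\mathcal C(A_2)u,u)\ge\kappa_2|u|^2_{\mathfrak m}-C_2\big|\langle z\rangle^{-1}u\big|^2_{\mathfrak a^{1/2}}.\tag{5.6}$$

*Step 3: low frequencies.* With a new value of $R$, set
$$\Psi=L\chi_R^2\arctan t,\qquad A=e^{-\Psi}A_2e^{-\Psi},\qquad u_1=e^{-\Psi}u .$$
Below, $o(1)$ refers to $R\to\infty$ with $L$ fixed, uniformly in $t$ and $c$.

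With $\mathcal N=2D_t+K$ we have
$$\mathcal C(A)=i(A\mathcal N-\mathcal N^*A)-(\varpi-1)\dot A-\dot A(\varpi-1).$$
Recall that $\varpi-1\in c^{-1}S(\langle\xi\rangle)$, and that $e^{-\Psi}-1$ has compact support. So the last two terms equal the corresponding terms for $A_2$, multiplied on both sides by $e^{-\Psi}$, up to $O_{L,R}(c^{-1})$ in $S(\mathfrak m^2)$. Also
$$e^{-\Psi}\mathcal Ne^{\Psi}=\mathcal N-2iL\langle t\rangle^{-2}\chi_R^2+\mathcal Z,$$
where every term of $\mathcal Z$ contains a derivative of $\chi_R$. Thus $\mathcal Z$ is $o(1)$ in $S(\langle\xi\rangle/\langle z\rangle)$. The middle term contributes
$$2L\langle t\rangle^{-2}(A_2\chi_R^2+\chi_R^2A_2)=4L\langle t\rangle^{-2}\chi_RA_2\chi_R+2L\langle t\rangle^{-2}[\chi_R,[\chi_R,A_2]] .$$
Since $1-\chi_R=o(1)$ in $S(\langle z\rangle^\epsilon)$, the double commutator is $o(1)$ in $S(\mathfrak a\langle z\rangle^\epsilon h_\varrho^2)$. As $\langle z\rangle\le\langle t\rangle\varrho$, its product with $\langle t\rangle^{-2}$ is $o(1)$ in $S(\mathfrak m^2)$. Therefore
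$$(\mathcal C(A)u,u)\ge(\mathcal C(A_2)u_1,u_1)+\kappa L\langle t\rangle^{-2}|\chi_Ru_1|^2_{\mathfrak a^{1/2}}-\big(o(1)+C_{L,R}\,c^{-1}\big)|u_1|^2_{\mathfrak m}.$$
On the other hand,
$$\big|\langle z\rangle^{-1}u_1\big|_{\mathfrak a^{1/2}}\le C\langle t\rangle^{-1}|\chi_Ru_1|_{\mathfrak a^{1/2}}+o(1)|u_1|_{\mathfrak m}.$$
Choose $L$ to absorb the last term of (5.6). Then choose $R$ large, and then $c$ large. Since $|u_1|_{\mathfrak m}\sim|u|_{\mathfrak m}$, the lemma follows. ∎

*Proof of Proposition 5.1.* For any commutant, $|\langle Pu,Au\rangle|\lesssim\|Pu\|_{\mathfrak m'}\|u\|_{\mathfrak m}$. Apply Lemma 5.2 with $A_0$ for general $\phi$, using (5.3) and (C3). For $\phi=1$, use the commutant of Lemma 5.4 instead. Integrate in $t$ by Lemma 2.2, and absorb $c^{-1}\|u\|^2_{\mathfrak m}$. ∎

### 5.4. Combining the two sheets

Let $s$ be admissible of any type. Define
$$\mathfrak w=w\,e^{(s+1/2)\Phi}(\phi/\langle z\rangle)^{1/2},\qquad \mathfrak w'=\mathfrak w\,\frac{\langle z\rangle}{\lambda\phi}.$$
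For $\phi=1$ these are the weights in (1.1). Let $\mathfrak m_\pm,\mathfrak m_\pm'$ be the spatial weights built from $s_\pm$. By §3.1, Proposition 5.1 holds on both sheets.

**Proposition 5.5.** *For large $c$ and $u\in\mathcal S$,*
$$\|u\|_{\mathfrak w}\lesssim\|Pu\|_{\mathfrak w'}\qquad\text{if }\phi=1 .$$
*If* (H3) *holds, then for every profile*
$$\|u\|_{\mathfrak w}\lesssim\|Pu\|_{\mathfrak w'}+\|u\|_{\mathfrak w\langle z\rangle^{-\delta/4}} .\tag{5.7}$$

*Proof.* *Weights.* Write $w=\lambda^{1/2}\vartheta(\lambda)$, where $\vartheta(l)=l^{m-1/2}(l^{-2}+c^{-2})^{(m-\ell)/2}$. For a parameter $1\le\Lambda\le c$, replace $\vartheta(\lambda)$ by $\vartheta((\Lambda^4+\lambda^4)^{1/4})$ in $\mathfrak w$ and $\mathfrak w'$. For fixed $\Lambda$ this gives equivalent norms, uniformly in $c$. All constants below are independent of $\Lambda$.

Put
$$l(\tau)=(\Lambda^4+\lambda_0^4)^{1/4},\qquad w_0(\tau)=\vartheta(l),\qquad \mu_\Lambda=l\min(l,c)\ge\Lambda\lambda_0 .$$
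Let $\chi_\pm(\omega)$ be supported in $\{\pm\omega\ge0.6\}$ and equal to $1$ on $\{\pm\omega\ge0.7\}$. The multipliers $\pi_\pm=\chi_\pm w_0$ satisfy
$$|\partial_\tau^j\pi_\pm|\lesssim w_0\,\mu_\Lambda^{-j}.$$

Using cutoffs in $\omega$, let $s^*$ equal $s_\pm$ on $\{\pm\omega\ge0.6\}$ and $s$ on $\{|\omega|\le0.5\}$, with a convex combination in between. Set
$$\mathfrak n=w_0\langle\xi\rangle^{1/2}e^{(s^*+1/2)\Phi}(\phi/\langle z\rangle)^{1/2},\qquad \mathfrak n'=\mathfrak n\,\frac{\langle z\rangle}{\langle\xi\rangle\phi},\qquad \mathfrak n''=\mathfrak n\,\frac{\lambda^2}{\lambda_0\langle\xi\rangle}.$$
On the support of $\pi_\pm$, we have $\mathfrak n=w_0\mathfrak m_\pm$ and $\mathfrak n'=w_0\mathfrak m_\pm'$.

By Lemma 3.1, on $\mathcal U$ we have $\mathfrak n\sim\mathfrak n''\sim\mathfrak w$ and $\mathfrak n'\sim\mathfrak w'$. Everywhere, these ratios and their reciprocals are bounded by a power of $\varrho\lambda$. In the persistent case this uses that $s^*=s$ in the polar cones, by (O4). So Lemma 3.2 applies to all these pairs, for one fixed $N$.

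*The commutator with $\pi_\pm$.* By (3.1),
$$[P,\pi_\pm]=\sum_I[a_I,\pi_\pm](\Omega,D_x)^I .$$
Apply (C1) in $(t,\tau)$ alone, with $x$ as a parameter and the metric $dt^2/\langle z\rangle^2+d\tau^2/\mu_\Lambda^2$. Each term of the expansion contains a derivative $\partial_t^ja_I$ with $j\ge1$. This is $O(\phi/\langle z\rangle)$ if $\phi=1$ or if (H3) holds. Hence the left symbol of $[P,\pi_\pm]$ is a sum of two parts.

- The first is supported in $\operatorname{supp}\pi_\pm$ and lies in $\Lambda^{-1}S\big(w_0\lambda^2\phi/(\lambda_0\langle z\rangle),G\big)$.
- The second obeys the same bounds with an extra factor $\langle z\rangle^{-N'}$, with $N'$ arbitrary.

Both lie in $\Lambda^{-1}S(\mathfrak n''/\mathfrak m_\pm',G)$. Thus $[P,\pi_\pm]:H(\mathfrak n'')\to H(\mathfrak m_\pm')$ has norm $O(1/\Lambda)$.

*The estimate on each sheet.* Let $f=Pu$ and $u'=\theta_Lu$. Then $Pu'=\theta_Rf$, so
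$$P\pi_\pm u'=\pi_\pm\theta_Rf+[P,\pi_\pm]\theta_Lu .$$
Here $\theta_R:H(\mathfrak w')\to H(\mathfrak n')$, $\pi_\pm:H(\mathfrak n')\to H(\mathfrak m_\pm')$ and $\theta_L:H(\mathfrak w)\to H(\mathfrak n'')$ are bounded. Proposition 5.1 gives
$$\|\pi_\pm u'\|_{\mathfrak m_\pm}\lesssim\|f\|_{\mathfrak w'}+\Lambda^{-1}\|u\|_{\mathfrak w}+\|u\|_{\mathfrak w\langle z\rangle^{-\delta/4}},\tag{5.8}$$
without the last term if $\phi=1$.

*Reconstruction.* With $\chi_0=1-\chi_+^2-\chi_-^2$,
$$u=(1+\theta_L)\mathcal Ef+\sum_\pm\theta_L\,\frac{\chi_\pm}{w_0}\,\pi_\pm u'+\theta_L\chi_0u' .$$
The first term is bounded in $H(\mathfrak w)$ by $C\|f\|_{\mathfrak w'}$, since $\mathfrak w\varrho^\epsilon\lambda^{-2}\le\mathfrak w'$. The sum is controlled by (5.8), since $\chi_\pm/w_0:H(\mathfrak m_\pm)\to H(\mathfrak n)$ and $\theta_L:H(\mathfrak n)\to H(\mathfrak w)$.

For the last term, let $\mathfrak j=1+\operatorname{dist}(\tau,\{|\omega|\le0.7\})$. Then $\chi_0:H(\mathfrak w)\to H(\mathfrak j\,\mathfrak w)$ is bounded. Moreover $c\lesssim\mathfrak j$ on $\mathcal U$, and $c\lesssim\lambda\,\mathfrak j$ everywhere. Lemma 3.2 therefore gives $\|\theta_L\chi_0u'\|_{\mathfrak w}\lesssim c^{-1}\|u\|_{\mathfrak w}$.

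Fix $\Lambda$ large and then take $c$ large. The terms $(\Lambda^{-1}+c^{-1})\|u\|_{\mathfrak w}$ are absorbed. ∎

### 5.5. Proofs of the theorems

*Proof of Theorem 1.1.* Take $\phi=1$. We claim that, for each fixed $c$, $\mathcal S$ is dense in $\mathcal X^{m,s,\ell}$ for the graph norm.

Let $\chi\in C_c^\infty$ equal $1$ near $0$. The operators $\chi(z/R)$ are bounded in $\operatorname{Op}S(1,G)$, and the commutators $[P,\chi(z/R)]$ are bounded in $\operatorname{Op}S(\lambda/\langle z\rangle,G)$. On $\mathcal S$ they converge to $1$ and $0$. So compactly supported functions are dense. On a fixed compact set the two norms are the ordinary $H^m$ and $H^{m-1}$ norms, and Friedrichs' lemma proves the claim.

Proposition 5.5 now gives (1.1), and hence injectivity.

The order $-1-s$ is admissible of the opposite type. Applying Proposition 5.5 to $P^*$ with indices $(1-m,-1-s,1-\ell)$ gives
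$$\|\varphi\|_{1/\mathfrak w'}\lesssim\|P^*\varphi\|_{1/\mathfrak w},\qquad \varphi\in\mathcal S .$$
By the Hahn–Banach theorem, every $f\in H(\mathfrak w')$ equals $Pu$ for some $u\in H(\mathfrak w)$. ∎

The density statement also shows that the adjoint of this inverse is the corresponding inverse of $P^*$.

If $s_1,s_2$ are admissible of the same type, then so is $-M^{-1}\log(e^{-Ms_1}+e^{-Ms_2})$ for large $M$, and it lies below both. Uniqueness for that order, with the smaller values of $m$ and $\ell$, shows that the two inverses agree on $\mathcal S$ for large $c$.

*Proof of Theorem 1.2.* Choose $s$ from (4.1) with $|s+\frac12|\le\epsilon$. Define weights
$$\mathfrak x_0=w\langle z\rangle^{-1/2-\epsilon},\qquad \mathfrak y_0=w\lambda^{-1}\langle z\rangle^{1/2+\epsilon},$$
$$\mathfrak x=w(\phi/\langle z\rangle)^{1/2},\qquad \mathfrak y=w\lambda^{-1}(\langle z\rangle/\phi)^{1/2},$$
where $\phi$ is a profile with $\int_1^\infty\phi\,dr/r\lesssim1$. Theorem 1.1 gives $\|P^{-1}f\|_{\mathfrak x_0}\lesssim\|f\|_{\mathfrak y_0}$.

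Let $f\in\mathcal S$ and $u=P^{-1}f$. The functions
$$\phi_R(r)=\frac{R^2\phi(r)+r^2}{R^2+r^2}$$
satisfy (2.1) uniformly in $R\ge1$. For fixed $R$, their weights $\mathfrak w_R,\mathfrak w_R'$ are equivalent to those for $\phi=1$. By density, (5.7) holds for $u$ with these weights, and its constant does not depend on $R$.

We have $\mathfrak w_R\langle z\rangle^{-\delta/4}\le\mathfrak x_0$. As $R\to\infty$, the weights $\mathfrak w_R,\mathfrak w_R'$ converge pointwise to weights equivalent to $\mathfrak x,\mathfrak y$, because $\Phi$ is bounded. Fatou's lemma and dominated convergence, in the formula of (C2), give
$$\|P^{-1}f\|_{\mathfrak x}\lesssim\|f\|_{\mathfrak y}+\|P^{-1}f\|_{\mathfrak x_0}.\tag{5.9}$$

Since $\mathfrak y\lesssim\mathfrak y_0$, it follows that $\|P^{-1}f\|_{\mathfrak x}\lesssim\|f\|_{\mathfrak y_0}$. Apply this to $P^*$, with $\lambda/w$ in place of $w$, and take adjoints. The result is $\|P^{-1}f\|_{\mathfrak x_0}\lesssim\|f\|_{\mathfrak y}$. Inserting it in (5.9) gives
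$$\|P^{-1}f\|_{\mathfrak x}\lesssim\|f\|_{\mathfrak y}.\tag{5.10}$$

Finally let $f_1=(w/\lambda)(D)f$, normalized so that $\|f_1\|_{\mathcal B}=1$, and fix $j_0\ge0$. Put
$$n_j=2^{j/2}\|f_1\|_{L^2(Z_j)}+\mathbf 1_{j=0}+\mathbf 1_{j=j_0},\qquad \phi(r)=\frac13\sum_{j\ge0}n_j\Big(\frac r{2^j}+\frac{2^j}r\Big)^{-\epsilon}.$$
This is a profile with uniform constants, $\int_1^\infty\phi\,dr/r\lesssim1$, and $\phi\gtrsim n_j$ on $Z_j$. Thus $\|f\|_{\mathfrak y}\lesssim1$, and (5.10) gives $2^{-j_0/2}\|w(D)P^{-1}f\|_{L^2(Z_{j_0})}\lesssim1$. Take the supremum over $j_0$. ∎

## Appendix A. Why non-trapping is needed

**Proposition A.1.** *Let $P=P^*$ satisfy* (H1), *with $\gamma$ positive definite and independent of $c$. Suppose that, for some $t_0$, a geodesic ray of $\gamma(t_0,\cdot)$ stays in a compact set. Then no estimate* (1.1) *holds uniformly as $c\to\infty$, for any $m,\ell$ and admissible $s$.*

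*Proof.* Put $\hbar=1/c$ and $t=t_0+\hbar t'$. In the variables $(t',x)$, the operator $\hbar^2P$ is a symmetric semiclassical differential operator. Its principal symbol is $\tau'^2-1-\gamma(t_0,x)(\xi')$. The trapped ray lifts to a null bicharacteristic with $\tau'=\sqrt2$ and $x$ bounded.

Fix $T$. The Gaussian beam construction [Ra] gives functions $v_\hbar$ on $0\le t'\le T$ with the following properties:

- they are supported within distance $1$ of the ray and microlocalized on the bicharacteristic;
- $Pv_\hbar=O(\hbar^N)$ in $C^N$, with $N$ as large as we wish;
- $\|v_\hbar(0)\|_{L^2_x}=1$.

Since $P$ is symmetric, the charge $\operatorname{Re}(\hbar D_{t'}v_\hbar,v_\hbar)$ is conserved up to $o(1)$. Hence $\|v_\hbar(t')\|_{L^2_x}=1+o(1)$ on $[0,T]$.

Let $u=\chi(t'/T)v_\hbar$, with $0\ne\chi\in C_c^\infty(0,1)$. Then
$$\|Pu\|_{L^2}\le(C/T+o(1))\,c\,\|u\|_{L^2},$$
with $C$ independent of $T$. Up to negligible errors, $u$ and $Pu$ live where $z$ lies in a fixed compact set and $\lambda\sim\nu\sim c$. The two weights in (1.1) are comparable there to $c^\ell$ and $c^{\ell-1}$. So (1.1) would give $1\lesssim1/T$ for every $T$, which is impossible. ∎
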